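\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=red}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Spanning Closed Trails on Surfaces]{Spanning Closed Trails of Bounded Degree on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it $k$-trail} in a graph is a closed walk that repeats no edge and visits every vertex at least once and at most $k$ times, so a $1$-trail is a Hamiltonian cycle. Tutte proved that every $4$-connected planar graph has a $1$-trail, but this fails on surfaces of Euler genus at least three. Hasanvand conjectured that for each surface there is an integer $k$ such that every $4$-connected graph on that surface has a $k$-trail, and he proved this for $5$-connected graphs. We prove the conjecture: every $4$-connected graph of Euler genus $g$ has an $O(g+1)$-trail. Moreover, the trail can be chosen so that, with at most $g+4$ exceptions, the number of visits to a vertex is bounded by an absolute constant. The linear dependence on $g$ is best possible. Even in the plane, $4$-connectivity cannot be replaced by $3$-connectivity together with $4$-edge-connectivity.
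\end{abstract}
\subjclass[2020]{05C45, 05C10, 05C40, 05C70}
\keywords{spanning closed trail; $k$-trail; connected even factor; Euler genus; collapsible graph; discharging}
\maketitle

\section{Introduction}
Much of the work on spanning subgraphs of embedded graphs goes back to Tutte's theorem that $4$-connected planar graphs are Hamiltonian \cite{Tutte56}. Thomas and Yu \cite{ThomasYu} extended it to the projective plane, and the same statement for the torus was conjectured by Gr\"unbaum \cite{Grunbaum} and Nash-Williams \cite{NW73}. There is no such extension to surfaces of Euler genus at least three. There one asks instead for a closed tour that reaches all the vertices and returns to none of them too often. Our goal is to (i) show that in a $4$-connected graph on any fixed surface such a tour exists without repeated edges (see Theorem \ref{main}), and (ii) confine the dependence on the surface to a few vertices (see Theorem \ref{excess}). We begin with the terminology.

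Graphs are finite and loopless, and they may have parallel edges. The {\it Euler genus} of a surface of Euler characteristic $\chi$ is $2-\chi$, and the Euler genus of a graph is the least Euler genus of a surface in which it embeds. For background on embeddings, see \cite{MT}. A {\it $k$-walk} is a closed walk that visits every vertex at least once and at most $k$ times, and a {\it $k$-trail} is a $k$-walk with no repeated edge. An {\it Eulerian factor} of a graph is a connected spanning subgraph in which all degrees are even. Thus a graph on at least two vertices has a $k$-trail if and only if it has an Eulerian factor of maximum degree at most $2k$.

Walks on surfaces are well understood. Gao and Richter \cite{GaoRichter} proved that $3$-connected planar graphs have $2$-walks, and $3$-connected graphs of Euler genus $g$ have $O(g+1)$-walks \cite{SandersZhao,HasSurf}. Less is known about trails. Here $3$-connectivity is not enough, since a spanning closed trail in a cubic graph is a Hamiltonian cycle. Gao and Wormald \cite{GaoWormald} found $4$-trails in triangulations of the plane, the projective plane, the torus and the Klein bottle. Jaeger \cite{Jaeger} showed that every $4$-edge-connected graph has an Eulerian factor, but his theorem does not bound the degrees. Hasanvand proposed the following.

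\begin{conjecture}\textup{(\cite[Conjecture 4.1]{HasSurf})}\label{conj}
For every integer $\chi$ there is a positive integer $k_\chi$ such that every $4$-connected graph that embeds in a surface of Euler characteristic $\chi$ has a $k_\chi$-trail.
\end{conjecture}

He verified it for $5$-connected graphs, which have $\lceil 3g/4\rceil$-trails on surfaces of Euler genus $g\geq 2$ \cite[Theorem 4.3]{HasSurf}. To our knowledge, this is the best previous result on general surfaces. We prove Conjecture \ref{conj}.

\begin{theorem}\label{main}
Every $4$-connected graph of Euler genus at most $g$ has a $1214(g+4)$-trail.
\end{theorem}

The usual way to obtain a $k$-trail is to find two edge-disjoint spanning trees whose union has small maximum degree, and to correct the parities of one tree with edges of the other \cite{HasTree}. Such trees need not exist in $4$-connected graphs, even in the plane. Indeed, join two new vertices to all vertices of a cycle of length $n\geq 4$. Two edge-disjoint spanning trees of this graph have $2n+2$ edges, and at least $n+2$ of these meet the two new vertices. We therefore apply the parity correction only after simplifying the graph.

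Our second result shows that the surface affects only a few vertices.

\begin{theorem}\label{excess}
Every $4$-connected graph of Euler genus at most $g$ has a spanning closed trail and a set $U$ of at most $g+4$ vertices such that the following hold.
\begin{itemize}
\item[(i)] Each vertex outside $U$ is visited at most $2428$ times.
\item[(ii)] The vertices of $U$ are visited at most $2428(g+2)$ times in total.
\end{itemize}
\end{theorem}

In both theorems the linear dependence on $g$ is necessary. Also, although $4$-edge-connectivity guarantees an Eulerian factor, it does not guarantee one of bounded degree.

\begin{proposition}\label{sharp}
We have the following.
\begin{itemize}
\item[(i)] For each $g\geq 2$, some $4$-connected graph of Euler genus at most $g$ has four vertices that every spanning closed trail visits at least $g+2$ times in total.
\item[(ii)] For each $k\geq 1$, some $3$-connected, $4$-edge-connected simple planar graph has no $k$-trail.
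\end{itemize}
\end{proposition}

In the proof we mark the vertices whose degrees still have to be controlled. At first, these are all the vertices. We simplify the unmarked part of the graph until the marked vertices have few neighbors on average. A marked vertex with few neighbors needs no further control, so we unmark it and repeat. The simplifications use Catlin's collapsible graphs \cite{Catlin} and the shortening of long strips. Shrinking an embedded graph by replacing pieces that have small boundary is also a familiar idea in kernelization \cite{Meta}.

Section \ref{prelim} collects the tools, and Section \ref{reductions} describes the simplifications. In Section \ref{trails} we use discharging to bound the neighborhoods of the marked vertices, and we deduce Theorems \ref{main} and \ref{excess}. Proposition \ref{sharp} is proved in Section \ref{lower}. We have not optimized the constants. In particular, for $5$-connected graphs the bound in \cite{HasSurf} is smaller than ours.

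\section{Preliminaries}\label{prelim}
We write $[n]=\{1,\dots,n\}$. For a vertex $v$ of a graph $G$, let $\deg_G(v)$ be the number of edges at $v$, and let $N_G(v)$ be the set of neighbors of $v$. For a connected subgraph $K$ of $G$, the graph $G/K$ is obtained by identifying all vertices of $K$ and deleting the resulting loops. We regard $E(G/K)$ as a subset of $E(G)$. Contraction and deletion do not increase the Euler genus.

The tree-packing theorem of Nash-Williams \cite{NW61} and Tutte \cite{Tutte61}, together with the parity correction mentioned above, gives the following.

\begin{theorem}\textup{(Jaeger \cite{Jaeger})}\label{jaeger}
Every $4$-edge-connected graph has an Eulerian factor.
\end{theorem}

\subsection{Collapsible Graphs}
A graph $K$ is {\it collapsible} if for every $R\subseteq V(K)$ of even size, $K$ has a connected spanning subgraph whose set of odd-degree vertices is $R$. Cycles of length two and three are collapsible. The next lemma is standard (see \cite{Catlin}), and we include its short proof.

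\begin{lemma}\label{catlin}
Let $K$ be a collapsible subgraph of $G$.
\begin{itemize}
\item[(i)] Every Eulerian factor of $G/K$ extends to an Eulerian factor of $G$ by adding edges of $K$.
\item[(ii)] If $G/K$ is collapsible, then so is $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R\subseteq V(G)$ have even size. Let $F$ be the edge set of a connected spanning subgraph of $G/K$ in which a vertex outside $K$ has odd degree if and only if it lies in $R$. In (i) we take $R=\varnothing$ and the given factor, and in (ii) such an $F$ exists for every $R$. Let $O$ be the set of vertices of $G$ that meet an odd number of edges of $F$. Then $O\mathbin{\triangle}R$ is a subset of $V(K)$ of even size. Add to $F$ a connected spanning subgraph of $K$ whose set of odd-degree vertices is $O\mathbin{\triangle}R$. The result is a connected spanning subgraph of $G$ whose set of odd-degree vertices is $R$.
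\end{proof}

The {\it $5\times 4$ grid} has vertex set $[5]\times[4]$, and $(i,r)$ is adjacent to $(j,s)$ if $|i-j|+|r-s|=1$.

\begin{lemma}\label{grid}
The $5\times 4$ grid has a collapsible subgraph with more than one vertex.
\end{lemma}
\begin{proof}
Write $ir$ for the vertex $(i,r)$. Start with the path $(42,43,33)$, and close it to a triangle by an auxiliary edge $e$ joining $33$ and $42$. Now add the following paths in the given order.
\begin{gather*}
(33,34,44,43),\quad (34,24,23,33),\quad (24,14,13,23),\quad (13,12,22,23),\\
(43,53,52,42),\quad (52,51,41,42),\quad (22,32,31,41).
\end{gather*}
Each path has two new inner vertices, and its ends lie in the graph built before it. Contracting that graph turns the path into a triangle. By Lemma \ref{catlin}(ii), the final graph $K'$ is collapsible.

The graph $K'$ contains the vertex $32$, but neither edge of the path $P=(33,32,42)$. In a connected spanning subgraph of $K'$ that contains $e$, replacing $e$ by $P$ preserves connectivity and the parity of every degree. Hence the subgraph $(K'-e)\cup P$ of the grid is collapsible.
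\end{proof}

\subsection{Admissible Pairs}
From now on, we fix an integer $g\geq 0$. Let $G$ be a graph and let $S\subseteq V(G)$. The vertices in $S$ are {\it marked}, and the others are {\it free}. The pair $(G,S)$ is {\it admissible} if $G$ has Euler genus at most $g$, $|S|\geq 4$, and
\begin{equation}\label{conn}
G-X \text{ is connected for every } X\subseteq S\cup E(G) \text{ with } |X|\leq 3.
\end{equation}
In particular, $G$ is then $4$-edge-connected.

If $G$ is $4$-connected and has Euler genus at most $g$, then $(G,V(G))$ is admissible. This is because deleting $j\leq 3$ vertices leaves a graph that is $(4-j)$-connected, and hence $(4-j)$-edge-connected.

Two vertices $x,y$ are {\it linked} if they are joined by four edge-disjoint trails such that no marked vertex other than $x$ and $y$ lies on two of these trails.

\begin{lemma}\label{closed}
If $(G,S)$ is admissible, then so is each of the following pairs:
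\begin{itemize}
\item[(i)] $(G,S')$, where $S'\subseteq S$ and $|S'|\geq 4$;
\item[(ii)] $(G/K,S)$, where $K$ is a connected subgraph of $G-S$;
\item[(iii)] $(G-e,S)$, where $e$ is an edge whose ends are linked in $G-e$.
\end{itemize}
\end{lemma}
\begin{proof}
Only \eqref{conn} needs to be checked, and in (i) it is immediate. Let $X$ be a set of at most three marked vertices and edges of the new graph. In (ii), the graph $(G/K)-X=(G-X)/K$ is connected. In (iii), if $X$ contains an end of $e$, then $(G-e)-X=G-X$. Otherwise, each element of $X$ lies on at most one of the four trails. So the ends of $e$ are joined in $(G-e)-X$, and this graph is connected because $G-X$ is.
\end{proof}

\section{Reductions}\label{reductions}
Let $(G,S)$ be admissible. An admissible pair $(G',S)$ with the same marked vertices is a {\it substitute} for $(G,S)$ if for every Eulerian factor $H'$ of $G'$, there is an Eulerian factor $H$ of $G$ with
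$$
\deg_H(s)\leq \deg_{H'}(s)\quad\text{for all } s\in S.
$$
This relation is reflexive and transitive. We call $(G,S)$ {\it irreducible} if it has no substitute with fewer edges. By taking a substitute with as few edges as possible, we see that every admissible pair has an irreducible substitute. In this section we find configurations that cannot occur in an irreducible pair.

\subsection{Bands}
Let $\ell\geq 4$ and $w\in[3]$. An {\it $\ell$-band of height $w$} consists of distinct free vertices $x_{i,r}$, for $i\in[\ell]$ and $r\in[w]$, together with marked vertices $u$ and $v$, which may be equal. We write $x_{i,0}=u$ and $x_{i,w+1}=v$ for all $i$, and we require the following.
\begin{enumerate}[(B1)]
\item $x_{i,r}$ is adjacent to $x_{i,r+1}$ for $i\in[\ell]$ and $0\leq r\leq w$.
\item $x_{i,r}$ is adjacent to $x_{i+1,r}$ for $i\in[\ell-1]$ and $r\in[w]$.
\item For $1<i<\ell$ and $r\in[w]$, the four vertices $x_{i\pm1,r}$ and $x_{i,r\pm1}$ are distinct, and they are the only neighbors of $x_{i,r}$.
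\end{enumerate}
The edges in (B1) are {\it vertical}, and those in (B2) are {\it horizontal}. We call $x_{i,0},x_{i,1},\dots,x_{i,w+1}$ {\it column $i$}, and this column is {\it inner} if $1<i<\ell$.

\begin{lemma}\label{parallel}
Suppose that an admissible pair $(G,S)$ has a band, and let $e$ be a vertical edge of an inner column. If $e$ is parallel to another edge, then $(G-e,S)$ is admissible.
\end{lemma}
\begin{proof}
Let $e$ join $x_{i,r}$ and $x_{i,r+1}$. The band is still present in $G-e$, where we find four trails between these two vertices. The first is an edge parallel to $e$. The next two are
$$
x_{i,r},\ x_{i-1,r},\ x_{i-1,r+1},\ x_{i,r+1}\qquad\text{and}\qquad x_{i,r},\ x_{i+1,r},\ x_{i+1,r+1},\ x_{i,r+1},
$$
where the repeated marked vertex is listed only once if $r\in\{0,w\}$. For the fourth, choose $j\in[\ell]\setminus\{i-1,i,i+1\}$. Follow column $i$ from $x_{i,r}$ to $u$, then column $j$ from $u$ to $v$, and then column $i$ from $v$ back to $x_{i,r+1}$. These trails are edge-disjoint, and all inner vertices of the first three are free. So Lemma \ref{closed}(iii) applies.
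\end{proof}

\subsection{Properties of Irreducible Pairs}
\begin{lemma}\label{irred}
If $(G,S)$ is irreducible, then
\begin{itemize}
\item[(i)] $G-S$ contains no parallel edges, no triangle, and no $5\times 4$ grid;
\item[(ii)] every free vertex has at least four neighbors;
\item[(iii)] there is no $7$-band.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, then by Lemma \ref{grid} and the collapsibility of short cycles, $G-S$ has a collapsible subgraph $K$ with more than one vertex. No edge of $K$ meets $S$. By Lemmas \ref{catlin}(i) and \ref{closed}(ii), $(G/K,S)$ is a substitute with fewer edges, which is a contradiction.

Suppose that a free vertex $x$ has at most three neighbors. Let $X$ consist of the marked neighbors of $x$ and the edges from $x$ to free vertices. By (i), $|X|\leq 3$. In $G-X$ the vertex $x$ is isolated, and some marked vertex remains because $|S|\geq 4$. This contradicts \eqref{conn} and proves (ii).

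To prove (iii), suppose that there is a $7$-band of height $w$. If $(G-e,S)$ is admissible for some edge $e$, then it is a substitute for $(G,S)$. Hence, by (i) and Lemma \ref{parallel}, every free vertex of an inner column meets exactly four edges.

For each $r\in[w]$, contract the path $x_{2,r}x_{3,r}x_{4,r}$. This produces a $5$-band in whose second column each vertical edge is tripled. Delete two edges from each of these triples, and call the resulting graph $G'$. By Lemmas \ref{closed}(ii) and \ref{parallel}, $(G',S)$ is admissible. Denote the vertices of its $5$-band by $y_{i,r}$. Again, every free vertex of an inner column meets exactly four edges.

Since the inner columns are all alike, we can recover $G$ by inserting two columns in any gap of the $5$-band. More precisely, fix any $i\in[4]$. For each $r\in[w]$, replace the edge $y_{i,r}y_{i+1,r}$ by a path $y_{i,r}a_rb_ry_{i+1,r}$, and then add the edges of the two columns $u,a_1,\dots,a_w,v$ and $u,b_1,\dots,b_w,v$. The graph $G_i$ so obtained is isomorphic to $G$ by an isomorphism that fixes every marked vertex.

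We show that $(G',S)$ is a substitute for $(G,S)$, which contradicts irreducibility. Let $H'$ be an Eulerian factor of $G'$.

First, we may assume that $H'$ contains a horizontal edge of the band. If it contains none, then it contains all vertical edges of columns $2$, $3$ and $4$, since each vertex has degree at least two in $H'$. In this case, replace the edges $uy_{2,1}$ and $uy_{3,1}$ by $y_{2,1}y_{3,1}$. All degrees remain even, and no degree increases. The graph remains connected, because $y_{2,1}$, $y_{3,1}$ and $u$ are still joined to $v$ along columns $2$, $3$ and $4$, respectively.

So we can choose $i\in[4]$ such that
$$
I:=\{r\in[w]\ |\ y_{i,r}y_{i+1,r}\in E(H')\}\neq\varnothing.
$$
For each $r\in I$, replace the edge $y_{i,r}y_{i+1,r}$ of $H'$ by the path $y_{i,r}a_rb_ry_{i+1,r}$. We obtain a connected subgraph $H_1$ of $G_i$ in which all degrees are even, and which misses only the vertices $a_r,b_r$ with $r\notin I$. If $I=[w]$, let $H=H_1$. Otherwise $w\in\{2,3\}$, and we let
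$$
t=\begin{cases}2&\text{if } I=\{1,3\},\\ w&\text{otherwise,}\end{cases}
\qquad\qquad Z=a_1\dots a_t\,b_t\dots b_1\,a_1.
$$
The cycle $Z$ meets $H_1$ and contains all vertices missed by $H_1$. Since $\{1,t\}\not\subseteq I$, it shares at most one edge with $H_1$. Let $H$ be the spanning subgraph of $G_i$ with edge set $E(H_1)\mathbin{\triangle}E(Z)$. All its degrees are even. It contains a path through all vertices of $Z$, and it contains all edges of $H_1$ that are not in $Z$, so it is connected.

In both cases, $H$ is an Eulerian factor of $G_i\cong G$ with $\deg_H(s)=\deg_{H'}(s)$ for all $s\in S$. This completes the proof.
\end{proof}

\section{Spanning Closed Trails}\label{trails}
In this section, we prove Theorems \ref{main} and \ref{excess}. The main step is the following bound, which we establish in subsections \ref{straight} and \ref{discharging}.

\begin{lemma}\label{kernel}
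If $(G,S)$ is irreducible, then
$$
\sum\nolimits_{s\in S}|N_G(s)|\leq 1214\,(|S|+g).
$$
\end{lemma}

\subsection{Straight Walks}\label{straight}
Let $(G,S)$ be irreducible, and let $\Gamma$ be the underlying simple graph of $G$. Fix a cellular embedding of $\Gamma$ in a surface of Euler genus $g'\leq g$. For a face $f$, let $|f|$ be the length of its boundary walk, and let $m(f)$ be the number of its angles at marked vertices. Since $\Gamma$ is simple and connected and has at least four vertices, $|f|\geq 3$. By Lemma \ref{irred},
\begin{equation}\label{nonneg}
\deg_\Gamma(x)\geq 4\ \text{ for every free vertex } x,\qquad m(f)\geq 1\ \text{ whenever } |f|=3.
\end{equation}

A face $f$ is {\it plain} if $(|f|,m(f))$ is $(3,1)$ or $(4,0)$. The boundary of a plain face is a cycle, because a boundary walk of length four can repeat a vertex only by passing through a vertex of degree one. A vertex is {\it flat} if it is free, has degree four in $\Gamma$, and lies only on plain faces. A walk is {\it straight} if each of its inner vertices is flat, and the walk enters and leaves that vertex through edges that are opposite in the rotation.

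A {\it port} is a pair $(s,e)$, where $s\in S$ and $e$ is an edge of $\Gamma$ at $s$. The {\it walk of the port} is the straight walk that leaves $s$ along $e$ and stops as soon as it reaches a vertex that is not flat. A directed edge of this walk determines all the preceding ones, since we can trace the walk backward until we meet a marked vertex. Therefore the walk repeats no directed edge, so it is finite, and
\begin{equation}\label{inject}
\text{the walks of distinct ports have no directed edge in common.}
\end{equation}
A port is {\it good} if its walk has length at least two and ends at a marked vertex. Otherwise it is {\it bad}.

\begin{lemma}\label{fifteen}
No marked vertex has $15$ distinct good ports that are consecutive in its rotation.
\end{lemma}
\begin{proof}
Suppose on the contrary that $u\in S$ has such ports. Let $e_1,\dots,e_d$ be the edges at $u$ in cyclic order, with indices modulo $d\geq 15$, where $(u,e_i)$ is good for $i\in[15]$. For $i\in[15]$, let $W_i=x_{i,0},x_{i,1},\dots$ be the walk of $(u,e_i)$, so that $x_{i,0}=u$. We claim the following.
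\begin{enumerate}[(a)]
\item The walks $W_i$ have a common length $w+1$ and a common last vertex $v\in S$. For $i\in[14]$ and $0\leq r\leq w$, the vertices $x_{i,r},x_{i,r+1},x_{i+1,r+1},x_{i+1,r}$, in this order, bound a plain face $F_{i,r}$. This face is a triangle if $r\in\{0,w\}$, and a quadrilateral otherwise.
\item For $1<i<15$ and $r\in[w]$, the neighbors of $x_{i,r}$ in cyclic order are
$$x_{i,r-1},\ x_{i+1,r},\ x_{i,r+1},\ x_{i-1,r}.$$
\item For $5\leq i\leq j\leq 11$, the walk $W_j$ is not the reverse of $W_i$.
\item The vertices $x_{i,r}$ with $5\leq i\leq 11$ and $1\leq r\leq\min\{w,4\}$ are distinct.
\end{enumerate}

To prove (a), fix $i\in[14]$. The face $F_{i,0}$ between $e_i$ and $e_{i+1}$ contains the flat vertex $x_{i,1}$, so it is plain. It also contains $u$, so it is the triangle $ux_{i,1}x_{i+1,1}$. Suppose that $F_{i,r-1}$ has been found, and that $x_{i,r}$ and $x_{i+1,r}$ are free. Both are flat, since the two ports are good. Let $F_{i,r}$ be the face on the other side of the edge $x_{i,r}x_{i+1,r}$. This face is plain. As $W_i$ and $W_{i+1}$ are straight, its boundary contains the walk
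$$
x_{i,r+1},\ x_{i,r},\ x_{i+1,r},\ x_{i+1,r+1}.
$$
If $F_{i,r}$ is a triangle, then $x_{i,r+1}=x_{i+1,r+1}$ is marked, and both walks end there. Otherwise $x_{i,r+1}$ and $x_{i+1,r+1}$ are free and adjacent, and we continue. This proves (a).

By (a), each of $x_{i-1,r}$ and $x_{i+1,r}$ is next to $x_{i,r-1}$ in the rotation at $x_{i,r}$. So for (b) it suffices to show that they are distinct. Suppose that $r$ is least with $x_{i-1,r}=x_{i+1,r}$. Then $r\geq 2$, because $e_{i-1}\neq e_{i+1}$. The quadrilaterals $F_{i-1,r-1}$ and $F_{i,r-1}$ have the same angle at $x_{i,r}$, so they coincide. Hence $x_{i-1,r-1}=x_{i+1,r-1}$, contrary to the choice of $r$. This proves (b).

Suppose that (c) fails for $i$ and $j$. Then $v=u$, the last edge of $W_i$ is $e_j$, and the last edge of $W_j$ is $e_i$. The last edges of $W_1,\dots,W_{15}$ are distinct by \eqref{inject}, and they are consecutive at $u$ by (a). So there is $\varepsilon\in\{1,-1\}$ such that the last edge of $W_t$ is $e_{j+\varepsilon(t-i)}$ for every $t\in[15]$. If $\varepsilon=1$, then taking $t=j$ gives $2(j-i)\equiv 0\pmod d$. Since $2(j-i)\leq 12<d$, we get $i=j$. If $\varepsilon=-1$, then for $t=\lfloor (i+j)/2\rfloor$ the reverse of $W_t$ is $W_{i+j-t}$. In either case, there are $t$ and $t'\in\{t,t+1\}$ such that $W_{t'}$ is the reverse of $W_t$. Let
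$$
r=\lfloor (w+1)/2\rfloor,\qquad r'=w+1-r\in\{r,r+1\}.
$$
Then $r,r'\in[w]$ and $x_{t,r}=x_{t',r'}$. If $(t',r')\neq(t,r)$, then these are two different vertices of the cycle bounding $F_{t,r}$, which is impossible. If $(t',r')=(t,r)$, then $x_{t,r-1}=x_{t,r+1}$, which is impossible for a straight walk in a simple graph. This proves (c).

To prove (d), suppose that $x_{i,r}=x_{j,s}$, where both pairs of indices are in the given range. The straight walk
$$P=x_{j,s},\ x_{j,s-1},\ \dots,\ x_{j,0}$$
has length $s\leq 4$ and ends at $u$. Its second vertex is one of the four neighbors of $x_{i,r}$ listed in (b). If it is $x_{i\pm1,r}$, then (b) and $5\leq i\leq 11$ show that $P$ ends at the free vertex $x_{i\pm s,r}$, which is a contradiction. If it is $x_{i,r+1}$, then $P$ follows $W_i$ to its end. Then $W_j$ is the reverse of $W_i$, contrary to (c). So it is $x_{i,r-1}$, and $P$ follows $W_i$ back to its start. Hence $s=r$ and $e_j=e_i$, so $j=i$. This proves (d).

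If $w\geq 4$, then by (a) and (d), the free vertices $x_{i,r}$ with $5\leq i\leq 9$ and $r\in[4]$ span a $5\times 4$ grid. If $w\leq 3$, then by (a), (b) and (d), the walks $W_5,\dots,W_{11}$ are the columns of a $7$-band. Both contradict Lemma \ref{irred}.
\end{proof}

\subsection{Discharging}\label{discharging}
We now complete the proof of Lemma \ref{kernel} by counting the bad ports. Give each vertex $x$ of $\Gamma$ the charge $\deg_\Gamma(x)-4$, and each face $f$ the charge $|f|-4$. By Euler's formula, the total charge is $4g'-8$. Let each marked vertex send one unit through each of its angles to the face containing that angle. The new charges are
$$
c(z)=\begin{cases}
-4&\text{if } z\in S,\\
\deg_\Gamma(z)-4&\text{if } z \text{ is a free vertex},\\
|z|-4+m(z)&\text{if } z \text{ is a face}.
\end{cases}
$$
By \eqref{nonneg}, free vertices and faces have nonnegative charge. Since the total is unchanged,
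\begin{equation}\label{total}
\sum\nolimits_{x\text{ free}}c(x)+\sum\nolimits_{f}c(f)=4|S|+4g'-8\leq 4(|S|+g).
\end{equation}

Let $D$ be the set of free vertices of degree at least five in $\Gamma$, and let $\mathcal F$ be the set of faces that are not plain. There are two kinds of bad ports.

The walk of a port of the first kind ends at a free vertex that is not flat. Such a vertex either lies in $D$, or has degree four and lies on a face in $\mathcal F$. By \eqref{inject}, at most $\deg_\Gamma(x)$ of these walks end at a given vertex $x$. So the number of ports of the first kind is at most
$$
\sum\nolimits_{x\in D}\deg_\Gamma(x)+4\sum\nolimits_{f\in\mathcal F}\big(|f|-m(f)\big).
$$

The walk of a port of the second kind is a single edge joining two marked vertices. Each such edge gives two ports and occurs twice in the boundary walks of the faces. These edges occur at most $m(f)$ times on a face $f$, and never on a plain face. So there are at most $\sum_{f\in\mathcal F}m(f)$ ports of the second kind.

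For $x\in D$, we have $\deg_\Gamma(x)\leq 5c(x)$. For $f\in\mathcal F$, one of the three cases below holds by \eqref{nonneg}, and
$$
20c(f)-\big(4|f|-3m(f)\big)=16|f|+23m(f)-80\geq
\begin{cases}
0&\text{if } |f|\geq 5,\\
7&\text{if } |f|=4,\ m(f)\geq 1,\\
14&\text{if } |f|=3,\ m(f)\geq 2.
\end{cases}
$$
Let $b(s)$ be the number of bad ports at $s\in S$. Combining these estimates with \eqref{total}, we have
\begin{align*}
\sum\nolimits_{s\in S}b(s)&\leq \sum\nolimits_{x\in D}\deg_\Gamma(x)+\sum\nolimits_{f\in\mathcal F}\big(4|f|-3m(f)\big)\\
&\leq 5\sum\nolimits_{x\in D}c(x)+20\sum\nolimits_{f\in\mathcal F}c(f)\\
&\leq 80(|S|+g).
\end{align*}
By Lemma \ref{fifteen}, $\deg_\Gamma(s)\leq 14$ if $b(s)=0$, and $\deg_\Gamma(s)\leq 15b(s)$ otherwise. Since $|N_G(s)|=\deg_\Gamma(s)$, it follows that
$$
\sum\nolimits_{s\in S}|N_G(s)|\leq 14|S|+1200(|S|+g)\leq 1214(|S|+g).
$$
This proves Lemma \ref{kernel}.\qed

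\subsection{Proofs of Theorems \ref{main} and \ref{excess}}
Both theorems follow from the next statement.

\begin{theorem}\label{general}
Let $p\geq 4$ be an integer, and let $(G,S)$ be admissible. Then there are an Eulerian factor $H$ of $G$ and a set $U\subseteq S$ with $|U|\leq p$ such that
$$
\frac12\sum\nolimits_{s\in U}\deg_H(s)\leq 1214(p+g),
\qquad
\frac12\deg_H(s)\leq 1214\Big(1+\frac gp\Big)\ \text{ for } s\in S\setminus U.
$$
\end{theorem}
\begin{proof}
We use induction on $|S|$. If the conclusion holds for a substitute for $(G,S)$, then it holds for $(G,S)$. Passing to a substitute does not change $S$, so we may assume that $(G,S)$ is irreducible.

If an Eulerian factor contains three mutually parallel edges, then deleting two of them leaves an Eulerian factor. Hence every Eulerian factor of $G$ contains an Eulerian factor $H$ with
\begin{equation}\label{thin}
\frac12\deg_H(x)\leq |N_G(x)|\quad\text{for all } x\in V(G).
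\end{equation}

Suppose first that $|S|\leq p$. By Theorem \ref{jaeger}, $G$ has an Eulerian factor $H$, which we choose to satisfy \eqref{thin}. By Lemma \ref{kernel}, the conclusion holds with $U=S$.

Now suppose that $|S|>p$. By Lemma \ref{kernel}, some $s_0\in S$ satisfies
$$
|N_G(s_0)|\leq 1214\Big(1+\frac{g}{|S|}\Big)\leq 1214\Big(1+\frac gp\Big).
$$
By Lemma \ref{closed}(i), $(G,S\setminus\{s_0\})$ is admissible. The induction hypothesis gives a set $U\subseteq S\setminus\{s_0\}$ and an Eulerian factor of $G$ that satisfies the required bounds on $S\setminus\{s_0\}$. Inside it, choose an Eulerian factor $H$ that satisfies \eqref{thin}. The bounds on $S\setminus\{s_0\}$ still hold for $H$, and \eqref{thin} gives the bound at $s_0$.
\end{proof}

Let $G$ be a $4$-connected graph of Euler genus at most $g$, so that $(G,V(G))$ is admissible. An Euler tour of an Eulerian factor $H$ of $G$ is a spanning closed trail that visits each vertex $x$ exactly $\deg_H(x)/2$ times. Applying Theorem \ref{general} with $p=4$ proves Theorem \ref{main}, and applying it with $p=g+4$ proves Theorem \ref{excess}.\qed

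\section{Lower Bounds}\label{lower}
In this section, we prove Proposition \ref{sharp}. For $g\geq 2$, the complete bipartite graph $K_{4,g+2}$ is $4$-connected. Ringel \cite{Ringel} showed that $K_{a,b}$ has nonorientable genus $\lceil (a-2)(b-2)/2\rceil$ for $a,b\geq 3$, so $K_{4,g+2}$ has Euler genus at most $g$. A spanning closed trail alternates between the two sides, and hence visits the side of size four at least $g+2$ times. This proves (i).

For (ii), let $n=4k+1$, and take indices $i$ modulo $4n$. For $i\in[4n]$, let $O_i$ be an octahedron with a facial triangle $p_iq_ir_i$, and let $c_i$ be a new vertex adjacent to $q_{i-1}$ and $p_i$. For $j\in[n]$, add a vertex $y_j$ adjacent to $c_{4j-3},c_{4j-2},c_{4j-1}$ and $c_{4j}$. Finally, add a vertex $z$ adjacent to all the vertices $c_i,p_i,q_i,r_i$. Call the resulting graph $G$.

To see that $G$ is planar, draw the vertices $y_j$ inside the cycle $c_1p_1q_1c_2p_2q_2\dots q_{4n}c_1$. Draw the rest of each $O_i$ outside this cycle, with the path $p_ir_iq_i$ on the outer face, and place $z$ in the outer face.

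The graph $G-z$ is $2$-connected. If two vertices other than $z$ are deleted from $G$, then every remaining vertex is still joined to $z$. Hence $G$ is $3$-connected. Each $O_i$ is $4$-edge-connected, and after each $O_i$ is contracted, every vertex other than $z$ is joined to $z$ by four edge-disjoint paths. Hence $G$ is $4$-edge-connected.

Let $H$ be an Eulerian factor of $G$, and let $j\in[n]$. Then $H$ contains an edge $y_jc_i$ for some $i$. Suppose that $H$ has no edge from $z$ to $\{c_i\}\cup V(O_{i-1})\cup V(O_i)$. At least two edges of $H$ leave each of $O_{i-1}$ and $O_i$, so $H$ contains both $q_{i-1}c_i$ and $c_ip_i$. Then $\deg_H(c_i)=3$, which is a contradiction. Thus each $j\in[n]$ gives an edge of $H$ at $z$, and each such edge arises from at most two values of $j$. Therefore $\deg_H(z)\geq n/2>2k$, and $G$ has no $k$-trail.\qed

\end{document}
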